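# The Stopping Redundancy of Reed–Muller Codes of Fixed Order

Claude

*Autonomous unpublished manuscript*

## Abstract

The stopping redundancy of a linear code is the least number of parity checks with which iterative erasure decoding corrects every pattern smaller than the minimum distance. For the binary Reed–Muller code $RM(r,m)$ of fixed order $r\ge1$, the known bounds leave it between about $2^m$ and $O(m^r2^m)$. We prove that it is $\Theta(2^m\log m)$ for every fixed $r\ge 1$. The upper bound holds with an absolute constant for all orders, so the largest stopping redundancy of a Reed–Muller code of length $n$ is $\Theta(n\log\log n)$. Linearly many checks begin to suffice at order $r=(1+o(1))\log_2\log_2 m$. The lower bound comes from hyperplanes with one point removed. The upper bound merges many flats of the Euclidean geometry into a single check. Checks of large weight are necessary: for fixed $r$, a matrix of minimum-weight checks needs $\Omega(m2^m)$ rows.

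## 1. Introduction

On the binary erasure channel, an iterative decoder repeatedly solves a parity check that contains exactly one erased position. Its failures are described by stopping sets [3], which depend on the checks it is given. Redundant checks remove stopping sets at the price of a larger decoder, so one wants to know how many are needed.

Let $C$ be a binary linear code of length $n$ and minimum distance $d$. A *parity-check matrix* of $C$ is any matrix $H$ whose rows span $C^\perp$. A set $S$ of coordinates is a *stopping set* of $H$ if no row has weight one on $S$. The *stopping distance* $s(H)$ is the least size of a non-empty stopping set, and $s(H)\le d$. The *stopping redundancy* $\rho(C)$, introduced by Schwartz and Vardy [11], is the least number of rows of a parity-check matrix with $s(H)=d$. It is at least the ordinary redundancy $\dim C^\perp$.

Reed–Muller codes were among the first families studied. By a recursive construction, Schwartz and Vardy proved
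$$
\rho(RM(r,m))\le\sum_{i=0}^{m-r-1}\binom{r+i}{i}2^i, \tag{1}
$$
which has order $m^r2^m$ for fixed $r$. They asked whether this construction is optimal, and which families of codes have stopping redundancy within a constant factor of their redundancy. Etzion [4] showed that (1) is exact for $r=m-2$, and improved it for $r=1$ to
$$
\rho(RM(1,m))\le\frac{(6m-7)2^{m-1}+(-1)^{m-1}}{9}. \tag{2}
$$
He also showed that the simplex code, which is $RM(1,m)$ shortened in one coordinate, needs no redundant checks at all. The general probabilistic bounds of [6], [7], [13] are exponential in $d$ and do not help at fixed order. To our knowledge, no lower bound growing faster than $2^m$ was known, and the order of growth was open for every fixed $r\ge1$.

In this paper, we determine it. Writing $\log$ for the logarithm to base 2, we prove for $1\le r<m$ that
$$
\left(\tfrac12-o(1)\right)2^{m-r}\ln(m-r)\;\le\;\rho(RM(r,m))\;\le\;K\left(2^m+r^4\log(2r)\,2^{m-r}\log m\right), \tag{3}
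$$
where $K$ is an absolute constant and $o(1)$ tends to zero as $m-r\to\infty$. In particular,
$$
\rho(RM(r,m))=\Theta(2^m\log m)\qquad\text{for every fixed } r\ge1 .
$$
Thus (1) and (2) exceed the true value by factors of order $m^r/\log m$ and $m/\log m$. On the other hand, no constant multiple of the redundancy suffices, in contrast to the simplex code.

Section 2 collects the tools we need. Section 3 proves the lower bound. Section 4 treats stopping sets close to a flat, and Section 5 constructs the systems of flats from which our checks of large weight are formed. Section 6 assembles the parity-check matrix and derives the order of growth. Section 7 concludes.

## 2. Preliminaries

This section fixes notation, states the known results that we use, and gives an estimate for random flats. Implied constants are absolute unless $r$ is said to be fixed.

### 2.1 Flats and Reed–Muller Codes

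Let $V=\mathbb F_2^m$, $0\le r<m$, $n=2^m$ and $d=2^{m-r}$. A *$j$-flat* is a coset of a $j$-dimensional subspace, and a *hyperplane* is a flat of codimension one. We identify subsets of $V$ with their incidence vectors, so that addition of words is symmetric difference $\triangle$. The code $RM(r,m)$ consists of the polynomial functions on $V$ of degree at most $r$, and its minimum distance is $d$.

A word of $RM(r,m)^\perp$ is called an *$r$-check*, or simply a check. A set $R$ *covers* $S$ if $|R\cap S|=1$. Hence $s(H)=d$ if and only if every $S$ with $0<|S|<d$ is covered by a row of $H$.

Let $\mathcal F_r(V)$ consist of the empty set and all flats of codimension $r$. Each member is the solution set of $r+1$ affine equations, so
$$
|\mathcal F_r(V)|\le 2^{(r+1)(m+1)}. \tag{4}
$$

**Lemma 1** ([10, Ch. 13], [1], [9]). *The code $RM(r,m)^\perp$ has minimum distance $2^{r+1}$ and is spanned by the $(r+1)$-flats. The words of $RM(r,m)$ of weight less than $3d/2$ are exactly the members of $\mathcal F_r(V)$.*

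The next statement is the testing theorem of Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman.

**Lemma 2** ([2, Th. 1]). *There is an absolute constant $\varepsilon_1>0$ with the following property. If $S\subseteq V$ has Hamming distance at least $\delta d$ from $RM(r,m)$, then a uniformly random $(r+1)$-flat meets $S$ in an odd number of points with probability at least $\min\{\delta,\varepsilon_1\}$.*

We also use an observation of Weber and Abdel-Ghaffar [12], whose proof is short.

**Lemma 3.** *Let $C$ be a binary linear code of minimum distance $d$. If $|S|<3d/2$ and $S$ is not a codeword, then a uniformly random word of $C^\perp$ covers $S$ with probability at least $2^{-|S|}$.*

*Proof.* The union of two distinct non-zero codewords has at least $3d/2$ points. So $S$ contains at most one non-zero codeword, and some $x\in S$ lies in no codeword contained in $S$. The restriction of $C^\perp$ to $S$ is the dual of the subcode supported in $S$, and therefore contains $\{x\}$. A uniform word of $C^\perp$ restricts to a uniform word of this space, which has at most $2^{|S|}$ elements. ∎

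### 2.2 Random Flats

An affine map $\varphi:\mathbb F_2^{r+1}\to V$ is said to *cover* $S$ if $|\varphi^{-1}(S)|=1$. Such a map is injective, since all preimages under a non-injective affine map have even size. Its image is then an $(r+1)$-flat covering $S$. We may therefore sample affine maps in place of flats, replacing each non-injective map by an arbitrary $(r+1)$-flat afterwards.

The next proof adapts the counting of disjoint events used in [2].

**Lemma 4.** *Let $F\in\mathcal F_r(V)$ and $Z\subseteq V$ with $|Z|\le d/32$. A uniformly random affine map $\varphi:\mathbb F_2^{r+1}\to V$ covers $F\triangle Z$ with probability at least $|Z|/(4d)$.*

*Proof.* Fix $\lambda\in\mathbb F_2^{r+1}$ and $z\in Z$, and condition on $\varphi(\lambda)=z$. This event has probability $1/n$ and leaves the linear part of $\varphi$ uniform. Call $\varphi$ *good* if $|\varphi^{-1}(F)|=2$ in the case $z\in F$, and if $\varphi^{-1}(F)=\emptyset$ in the case $z\notin F$.

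If $z\in F$, then $\varphi$ is good exactly when a uniform linear map $\mathbb F_2^{r+1}\to\mathbb F_2^r$ is onto. This has probability at least $1-(2^r-1)2^{-r-1}>1/2$. If $F=\emptyset$, every map is good.

In the remaining case, $2^{r-1}$ hyperplanes pass through $z$ and miss $F$. Each contains the image of $\varphi$ with probability $2^{-r-1}$, and any two do so with probability $2^{-2r-2}$. By inclusion–exclusion, $\varphi$ is good with probability at least $1/4-1/32=7/32$.

For $\lambda'\ne\lambda$, the point $\varphi(\lambda')$ is uniform in $V$. So some such point lies in $Z$ with probability at most $2^{r+1}|Z|/n\le 2/32$. With conditional probability at least $5/32$, therefore, $\varphi$ is good and $\varphi^{-1}(Z)=\{\lambda\}$. In that event $\varphi$ covers $F\triangle Z$. These events are disjoint for distinct pairs $(\lambda,z)$, and their total probability is at least $\frac5{32}2^{r+1}|Z|/n\ge|Z|/(4d)$. ∎

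## 3. A Lower Bound

In this section, we count the checks needed to cover the hyperplanes with one point removed.

A 1-check $R$ meets every hyperplane $P$ in an even number of points. Hence, for $x\in P$, it covers $P\setminus\{x\}$ exactly when $R\cap P$ consists of $x$ and one other point. We say that $R$ *serves* $x$ if this happens for some $P$. Let $\dim R$ be the dimension of the smallest flat containing $R$.

**Lemma 5.** *A non-zero 1-check $R$ serves at most $2(\dim R+1)$ points.*

*Proof.* The sets $R\cap P$ belong to the restriction of $RM(1,m)$ to $R$, a space of dimension $\dim R+1$. Among those of size two, choose a basis of their span. Every served point lies in a member of this basis. ∎

**Lemma 6.** *Let $m\ge2$, and let $\mathcal R$ be a family of 1-checks covering $P\setminus\{x\}$ for every hyperplane $P$ and every $x\in P$. Then each point $x$ is served by at least $m/2$ members of $\mathcal R$. Moreover, as $m\to\infty$,*
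$$
w(x):=\sum_{R\in\mathcal R\text{ serving }x}\frac1{\dim R+1}\ \ge\ \left(\tfrac12-o(1)\right)\ln m .
$$

*Proof.* Translate so that $x=0$. Let $a_j$ be the number of members that serve $0$ and have dimension at most $j$. Each of them has at least four points. Choose two non-zero points in each, and let $W_j$ be the span of all chosen points. Then $\dim W_j\le2a_j$.

Let $\xi$ be a non-zero linear form vanishing on $W_j$. Its kernel contains at least three points of each of these $a_j$ checks. Consequently $\ker\xi\setminus\{0\}$ must be covered by a member that serves $0$ and has dimension greater than $j$. For $j=m$ there is no such member, so $W_m=V$ and $a_m\ge m/2$.

For the second claim we may assume $w(0)\le m$, which gives $a_m\le m(m+1)$. Put $g=\lceil4\log m\rceil$, and suppose that $2a_j\le j-g$ for some $j\le m$. Choose $\xi$ uniformly among the linear forms vanishing on $W_j$. It is non-zero with probability at least $1/2$.

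A check through $0$ of dimension greater than $j$ contains $g$ points that are linearly independent modulo $W_j$. The values of $\xi$ at these points are independent uniform bits. If the check covers $\ker\xi\setminus\{0\}$, at most one of these bits is zero. Hence
$$
\tfrac12\le m(m+1)(g+1)2^{-g},
$$
which is false for large $m$. For large $m$ we thus have $a_j>(j-g)/2$ for all $j\le m$. Summation by parts gives
$$
w(0)\ge\sum_{j=g}^m\frac{a_j}{(j+1)(j+2)}\ge\frac12\sum_{j=g}^m\frac{j-g}{(j+1)(j+2)}=\frac12\ln\frac mg-O(1). \qquad ∎
$$

**Theorem 1.** *Let $1\le r<m$, and let $H$ be a parity-check matrix of $RM(r,m)$ with $s(H)=d$. Every column of $H$ has weight at least $(m-r+1)/2$. As $m-r\to\infty$, the number of rows of $H$ is at least $(\frac12-o(1))2^{m-r}\ln(m-r)$.*

*Proof.* Let $V'$ be any flat of dimension $m'=m-r+1$. The product of its incidence function with an affine function has degree at most $r$. So the rows of $H$ restrict to 1-checks of $V'$. A hyperplane of $V'$ with one point removed has $d-1\ge1$ points and must be covered. Lemma 6 therefore applies to the restricted rows.

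Every point lies in some such $V'$, which proves the first claim. If $H$ has $N$ rows, Lemmas 5 and 6 give
$$
2N\ge\sum_{x\in V'}w(x)\ge\left(\tfrac12-o(1)\right)2^{m'}\ln m'. \qquad ∎
$$

**Remark 1.** If all rows of $H$ have the minimum weight $2^{r+1}$, the column bound shows that $H$ has at least $(m-r+1)2^{m-r-2}$ rows. More generally, for fixed $r$, a matrix with $s(H)=d$ and $O(2^m\log m)$ rows has average row weight $\Omega(m/\log m)$.

## 4. Stopping Sets Close to a Flat

From here on, $1\le r<m$. In this section, we construct three families of checks of small weight by random sampling, a method applied to stopping sets in [6] and [7].

Jiang, Xia and Fu [8] described the stopping sets of $RM(1,m)$ geometrically: when all 2-flats are used as checks, they are $V$ and the complements of flats. The next lemma gives an approximate description by flats. It applies to stopping sets of size less than $d$, for any order, and uses only $O(rd)$ checks.

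**Lemma 7.** *There is a family of $O(rd)$ checks, each of weight $O(2^r)$, such that every set $S$ with $|S|<d$ that is not covered by the family has the form*
$$
S=F\triangle Z,\qquad F\in\mathcal F_r(V),\quad |Z|\le d/32. \tag{5}
$$

*Proof.* Put $\gamma=\min\{1/32,\varepsilon_1\}$ and $v=\lceil\log(8/\gamma)\rceil$. Let $|S|<d$, and suppose that $S$ is not of the form (5). A codeword within distance $d/32$ of $S$ would have weight less than $3d/2$. By Lemma 1, then, $S$ has distance more than $d/32$ from the code.

Assume first that $m\ge r+v$, and let $A$ be a uniform $(r+v)$-flat. A uniform $(r+1)$-flat of $A$ is a uniform $(r+1)$-flat of $V$. By Lemma 2, with probability at least $\gamma$, the set $S\cap A$ is not in the Reed–Muller code of order $r$ on $A$. That code has minimum distance $2^v$.

For distinct points $x,y$, the events $x\in A$ and $y\in A$ have non-positive covariance. So $|S\cap A|$ has mean and variance at most $2^v$. By Chebyshev's inequality, $|S\cap A|\ge\frac32 2^v$ has probability at most $4\cdot2^{-v}\le\gamma/2$.

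Now choose a uniform dual word of the code on $A$ and extend it by zeros. This is a check of weight at most $2^{r+v}$. By Lemma 3, it covers $S$ with probability at least $\frac\gamma2\,2^{-2^{v+1}}$, an absolute constant. If $m<r+v$, the same conclusion follows from Lemma 3 with $A=V$.

There are at most $(en/d)^d=(e2^r)^d$ sets $S$. By the union bound, $O(rd)$ independent samples cover all those not of the form (5) with positive probability. ∎

The second family covers every small perturbation of a flat, even after most of its parts are discarded. We will use it in spaces of small dimension.

**Lemma 8.** *Let $0\le s<k$ and $L\ge(s+2)(k+1)$. There are $(s+1)$-flats $B_{i,\nu}$ of $\mathbb F_2^k$, for $1\le i\le L$ and $1\le\nu\le2^{k-s+8}$, with the following property. Whenever*
$$
J\subseteq\{1,\dots,L\},\quad |J|\ge L/16,\quad F\in\mathcal F_s(\mathbb F_2^k),\quad 0<|Z|\le2^{k-s}/32,
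$$
*some $B_{i,\nu}$ with $i\in J$ covers $F\triangle Z$.*

*Proof.* Sample independent uniform affine maps. By Lemma 4, a given triple $(J,F,Z)$ with $|Z|=\sigma$ fails with probability at most $e^{-4L\sigma}$. By (4), there are at most $2^L2^{(s+1)(k+1)}2^{k\sigma}\le4^{L\sigma}$ such triples. Finally, $\sum_{\sigma\ge1}(4e^{-4})^{L\sigma}<1$. ∎

Now set
$$
k=r+\lceil\log m\rceil+8, \tag{6}
$$
and suppose that $k<m$. Write $V=Q\times U$ with $Q=\mathbb F_2^{m-k}$ and $U=\mathbb F_2^k$. For $Z\subseteq V$ and $q\in Q$, let $Z_q=\{u:(q,u)\in Z\}$. We call $Z$ *clustered* if every non-empty $Z_q$ has more than $2^{k-r}/32$ points. Note that $2^{k-r}/32\ge8m$. Clustered sets are few enough to be handled by linearly many checks.

**Lemma 9.** *There is a family of at most $256n$ flats of dimension $r+1$ such that the following hold for every non-empty clustered $Z$ with $|Z|\le d/32$.*

*(i) For every $F\in\mathcal F_r(V)$, some member covers $F\triangle Z$.*

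*(ii) For every hyperplane $P$ of $Q$ with $Z\subseteq P\times U$, some member contained in $P\times U$ covers $Z$.*

*Proof.* For non-empty $Z_q$, put $\delta_q=|Z_q|/2^k$, and let $i_q$ be the largest $i\in\{0,\dots,r+1\}$ with $(2^i-1)\delta_q\le1/2$. Then $\delta_q\ge2^{-i_q-4}$. This follows from maximality if $i_q\le r$, and from the clustering if $i_q=r+1$. Define
$$
\|Z\|=\sum_{q:\,Z_q\neq\emptyset}(i_q+1)|Z_q| .
$$
The size $\sigma$ of $Z_q$ determines $i_q$, and $\binom{2^k}{\sigma}\le(e/\delta_q)^\sigma\le e^{4(i_q+1)\sigma}$. Summing over all non-empty clustered sets gives
$$
\sum_Z e^{-5\|Z\|}\le\Big(1+\sum_{\sigma>8m}e^{-\sigma}\Big)^{2^m}-1<1. \tag{7}
$$

A random affine map $\mathbb F_2^{r+1}\to V$ of *type $i$* is chosen as follows. Its constant term is uniform in $V$. The first $i$ columns of its linear part are uniform in $\{0\}\times U$, and the other columns are uniform in $V$. All choices are independent. For each $0\le i\le r+1$, sample $64(i+1)2^{m-i}$ independent maps of type $i$. The total is at most $256n$.

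(i) Maps of type 0 are uniform. By Lemma 4, a pair $(F,Z)$ fails with probability at most
$$
e^{-16\cdot2^r|Z|}\le e^{-8(r+2)|Z|}\le e^{-5\|Z\|}e^{-24(r+2)m}.
$$
By (4) and (7), the total failure probability is less than $1/2$.

(ii) Fix $P$ and $Z$. Take $z=(q,u)\in Z$, a point $\lambda\in\mathbb F_2^{r+1}$, and a random map $\varphi$ of type $i=i_q$. With probability $2^{-(r+1-i)}/n$, we have $\varphi(\lambda)=z$ and the image of $\varphi$ lies in $P\times U$.

Condition on this event. Then $2^i-1$ of the other values of $\varphi$ are each uniform in $\{q\}\times U$, and the rest are each uniform in $P\times U$. Some other value lies in $Z$ with probability at most
$$
(2^i-1)\delta_q+2^{r+1}\frac{|Z|}{n/2}\le\frac12+\frac18 .
$$
Summing disjoint events over $\lambda$ and $z$, we find that a map of type $i$ succeeds with probability at least $\frac38\,2^{i-m}\sum_{q:\,i_q=i}|Z_q|$. So the pair $(P,Z)$ fails with probability at most
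$$
e^{-24\|Z\|}\le e^{-5\|Z\|}e^{-152m}.
$$
There are fewer than $2^{m+1}$ hyperplanes $P$. By (7), the total failure probability is again less than $1/2$. ∎

## 5. Bundles of Flats

Let $G$ be a flat of codimension $t$ in $Q$, and let $x\in G$. We will need many $t$-flats that meet $G$ in $x$ alone. In this section, we group such flats into a small number of *bundles*, in such a way that when one member of a bundle is needed, all the others miss $G$. The following example shows the mechanism.

**Example 1.** For $c\in Q$, bundle the lines $\{c,c+e_j\}$ with $c_j=0$, where the $e_j$ are the unit vectors. Let $G=x+\ker\xi$ be a hyperplane, and suppose that $\xi(e_i)=0$ whenever $x_i=0$. Choose $j$ with $\xi(e_j)=1$ and put $c=x+e_j$. In the bundle of $c$, the line $\{c,x\}$ meets $G$ in $x$, and every other line misses $G$. Thus $|Q|$ bundles handle all such pairs $(G,x)$, although a typical point has about $\frac12\dim Q$ directions $j$ to provide for.

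We will repeat a similar step at $O(\log m)$ levels, halving a dimension bound each time. At each level we use the following form of the standard random construction of rank extractors (see [5] for that notion).

**Lemma 10.** *Let $T=\mathbb F_2^t$ with $t\ge1$, let $E$ be a non-zero binary vector space of dimension at most $D$, and let $L\ge64(t+1)(t+D)$. There are affine maps $\psi_1,\dots,\psi_L:T\to E$ with the following property. For every surjective linear map $\Lambda:T\oplus E\to\mathbb F_2^t$, every non-zero linear form $\xi$ on $E$ and every $\lambda\in T$, at least $L/16$ indices $i$ satisfy*
$$
\mu\mapsto\Lambda(\mu+\psi_i(\mu))\ \text{ is a bijection},\qquad \xi(\psi_i(\lambda))=1. \tag{8}
$$

*Proof.* Fix $(\Lambda,\xi,\lambda)$, and choose a uniform affine map $\psi$ with linear part $\Gamma$. Put $I=\Lambda(E)$ and $T'=\{\mu\in T:\Lambda(\mu)\in I\}$. Since $\Lambda$ is onto, $\dim T'=\dim I$.

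The kernel of $\mu\mapsto\Lambda(\mu+\Gamma\mu)$ lies in $T'$, and its restriction to $T'$ is a uniform linear map $T'\to I$. So the first condition of (8) holds with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$. Given $\Gamma$, the second holds with probability $1/2$.

For $L$ independent maps, Chernoff's bound shows that fewer than $L/16$ satisfy (8) with probability at most $e^{-L/64}$. There are at most $2^{(t+1)(t+D)}<e^{L/64}$ triples $(\Lambda,\xi,\lambda)$. ∎

Let $b$ be the least positive integer with $2^b\ge448(r+1)^2b$. Then $b=O(\log 2r)$ and $2^b=O(r^2\log2r)$. For $h\ge0$, put
$$
p_h=2^h\lceil\log m\rceil,\qquad \ell_h=2(r+1)b\,p_h,\qquad L_h=2^bp_h .
$$
The *labels of level $h$* are the $L_h$ pairs $(j,a)$ with $1\le j\le p_h$ and $a\in\mathbb F_2^b$. A *bundle of level $h$* is a list of flats, each carrying a label of level $h$.

**Proposition 1.** *Let $1\le t\le r$ and $Q=\mathbb F_2^M$, where $t+\ell_0\le M\le m$. There is a system of $O(r2^b2^{M-t}\log m)$ bundles of $t$-flats in $Q$, with $O(r2^b2^{M-t}m)$ members in all, that has the following property.*

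*For every flat $G$ of codimension $t$ and every $x\in G$, there are a level $h$ and a set $J$ of at least $L_h/16$ labels of that level such that, for each $i\in J$, some bundle of level $h$ satisfies:*

*(i) one member has label $i$ and meets $G$ exactly in $\{x\}$;*

*(ii) all other members are disjoint from $G$.*

*Proof.* Write $Q=T\oplus X$, where $T=\mathbb F_2^t$ and $X$ has basis $e_1,\dots,e_{M-t}$. Let $X_i$ be the span of $e_1,\dots,e_i$. Let $h_*$ be the largest $h$ with $\ell_h\le M-t$, so that $0\le h_*\le\log m$. We carry out the following construction once for each residue class $\kappa$ modulo $r+1$.

*Blocks.* Call the coordinates of $X$ with index in $\kappa$ *control coordinates*, and let $N$ be the span of the other basis vectors. Take the control coordinates in increasing order and group them into blocks of size $b$: first $p_0$ blocks of level 0, then $p_1$ blocks of level 1, and so on up to level $h_*$. The blocks of level at most $h$ use fewer than $2bp_h$ control coordinates, so they lie among the first $\ell_h$ coordinates.

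For $c\in X$, let $c[h,j]\in\mathbb F_2^b$ be the content of the $j$-th block of level $h$. Let $\iota_{h,j}(\beta)\in X_{\ell_h}$ be the vector with $\beta$ in this block and zeros elsewhere.

*Subspaces.* For each $h\le h_*$ and each non-zero subspace $E\subseteq N$ with $\dim E\le3\ell_h$, fix maps $\psi^{h,E}_{j,a}:T\to E$ as in Lemma 10, indexed by the labels of level $h$. This is possible because
$$
64(t+1)(t+3\ell_h)\le448(r+1)^2b\,p_h\le L_h .
$$
For $c\in X$, define subspaces of $N$ by $E_{h_*}(c)=N$ and, for $h=h_*,\dots,1$,
$$
E_{h-1}(c)=(N\cap X_{\ell_h})+\sum_{j=1}^{p_h}\operatorname{span}\,\psi^{h,E_h(c)}_{j,\,c[h,j]}(T). \tag{9}
$$
These spaces are non-zero. We have $\dim N<2\ell_{h_*}$ and
$$
\dim E_{h-1}(c)\le\ell_h+(r+1)p_h\le3\ell_{h-1},
$$
so the recursion is well defined. By descending induction, $E_h(c)$ depends only on the blocks of $c$ of level greater than $h$.

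*Bundles.* For $0\le h\le h_*$, $c\in X$, $\beta\in\mathbb F_2^b$ and $1\le j\le p_h$, define the $t$-flat
$$
A(h,c,\beta,j)=\left\{\mu+c+\iota_{h,j}(\beta)+\psi^{h,E_h(c)}_{j,\,c[h,j]}(\mu):\ \mu\in T\right\},
$$
and give it the label $(j,c[h,j])$. For $h\ge1$, the $p_h$ flats with the same $(h,c,\beta)$ form one bundle. For $h=0$, each flat is a bundle by itself. Over all classes $\kappa$, there are $(r+1)2^b2^{M-t}(p_0+h_*)$ bundles. Since $\sum_{h\le h_*}p_h\le m$, the number of members is also as claimed.

*Choice of the class and level.* Write $G=x+\ker\Lambda$ with $\Lambda:Q\to\mathbb F_2^t$ linear and onto, and write $x=\lambda+y$ with $\lambda\in T$ and $y\in X$. At most $t\le r$ indices $i$ satisfy $\Lambda(e_i)\notin\Lambda(T+X_{i-1})$. Choose a class $\kappa$ containing none of them. By induction on $i$,
$$
\Lambda(T+X_i)=\Lambda\big(T+(N\cap X_i)\big)\quad\text{for all } i. \tag{10}
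$$
In particular, $\Lambda(T+N)=\mathbb F_2^t$. Let $h$ be the least level with $\Lambda(T+E_h(y))=\mathbb F_2^t$. Put $E=E_h(y)$ and $\psi_{j,a}=\psi^{h,E}_{j,a}$.

If $h\ge1$, choose a non-zero linear form $\theta$ on $\mathbb F_2^t$ that vanishes on $\Lambda(T+E_{h-1}(y))$, and put $\xi=\theta\circ\Lambda$. By (9) and (10),
$$
\xi\ \text{ vanishes on }\ T,\quad\text{on }X_{\ell_h},\quad\text{and on }\psi_{j,\,y[h,j]}(T)\text{ for every } j. \tag{11}
$$
The form $\xi$ is constant on $G$. It is non-zero on $E$, since it is non-zero on $T+E$ and vanishes on $T$. If $h=0$, let $\xi$ be any non-zero linear form on $E$.

Let $J$ be the set of labels satisfying (8) for $\Lambda|_{T\oplus E}$, $\xi|_E$ and $\lambda$. Then $|J|\ge L_h/16$.

*Verification.* Given $(j,a)\in J$, put
$$
\beta=a+y[h,j],\qquad c=y+\iota_{h,j}(\beta)+\psi_{j,a}(\lambda).
$$
Since $\psi_{j,a}(\lambda)\in N$, the vectors $c$ and $y$ agree in every block, except that $c[h,j]=a$. Hence $E_h(c)=E$. The flat $A(h,c,\beta,j)$ has label $(j,a)$, and taking $\mu=\lambda$ shows that it contains $x$. By (8), $\Lambda$ is injective on it. This proves (i).

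For $h=0$, there is nothing to prove in (ii). Let $h\ge1$, $j'\ne j$ and $x'\in A(h,c,\beta,j')$. For some $\mu\in T$,
$$
x+x'=(\lambda+\mu)+\iota_{h,j}(\beta)+\iota_{h,j'}(\beta)+\psi_{j',\,y[h,j']}(\mu)+\psi_{j,a}(\lambda).
$$
By (11), $\xi$ vanishes on the first four terms. By (8), it equals 1 on the last. So $\xi(x')\ne\xi(x)$ and $x'\notin G$, which proves (ii). ∎

## 6. The Stopping Redundancy

In this section, we combine the preceding constructions and compare the result with Theorem 1.

### 6.1 The Parity-Check Matrix

**Theorem 2.** *There is an absolute constant $K$ such that, for all $1\le r<m$, the code $RM(r,m)$ has a parity-check matrix $H$ with $s(H)=2^{m-r}$ and at most*
$$
K\left(2^m+r^4\log(2r)\,2^{m-r}\log m\right)
$$
*rows. For fixed $r$, this matrix has $O(m2^m)$ non-zero entries.*

*Proof.* Start with a basis of the dual code consisting of $(r+1)$-flats, together with the checks of Lemma 7. These are $O(n)$ rows. After further checks are added, the matrix is still a parity-check matrix, and every stopping set $S$ with $0<|S|<d$ has the form (5). In that form $Z\ne\emptyset$, because $|F|\in\{0,d\}$. Let $k$ be given by (6).

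Suppose first that $m<k+r+\ell_0$, so that $m=O(rb\log m)$. Apply Lemma 8 to the whole space $V$, with $s=r$ and $L=(r+2)(m+1)$, and add all its flats. They cover every remaining $S$, and their number is $O(rmd)=O(r^2b\,d\log m)$, as required.

Now suppose that $m\ge k+r+\ell_0$. Write $V=Q\times U$ as in Section 4, and put $M=m-k$. Add three kinds of rows.

(a) The flats of Lemma 9. There are $O(n)$ of them.

(b) The flats $\{q\}\times B_{i,\nu}$ for all $q\in Q$, where the $B_{i,\nu}\subseteq U$ are given by Lemma 8 with $s=r$ and $L=(r+2)(k+1)$. There are $O(rkd)=O(r^2d\log m)$ of them.

(c) For each $1\le t\le r$, put $s=r-t$ and take the bundles of Proposition 1 in $Q$. For each level $h$, take flats $B^{t,h}_{i,\nu}\subseteq U$ from Lemma 8 with this $s$ and $L=L_h$, where $i$ runs over the labels of level $h$. The lemma applies because $L_h\ge448(r+1)^2\lceil\log m\rceil\ge(s+2)(k+1)$. For every bundle $A_1,\dots,A_p$ of level $h$, with labels $i_1,\dots,i_p$, and every $1\le\nu\le2^{k-s+8}$, add the row
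$$
\big(A_1\times B^{t,h}_{i_1,\nu}\big)\ \triangle\ \cdots\ \triangle\ \big(A_p\times B^{t,h}_{i_p,\nu}\big). \tag{12}
$$
Each term is a flat of dimension $t+s+1=r+1$, so (12) is a check. The number of these rows is
$$
\sum_{t=1}^rO\big(r2^b2^{M-t}\log m\big)\,2^{k-r+t+8}=O\big(r^4\log(2r)\,d\log m\big).
$$

The number of rows is therefore as stated. For fixed $r$, the rows outside (c) have bounded weight, and by Proposition 1 the rows (12) contain $O(m2^m)$ terms in all. This gives the bound on the number of non-zero entries.

It remains to exclude a stopping set $S=F\triangle Z$ with $F\in\mathcal F_r(V)$ and $0<|Z|\le d/32$. We show that $Z$ would be clustered, which contradicts Lemma 9(i).

Let $G$ be the projection of $F$ to $Q$. We have $S_q=F_q\triangle Z_q$ for all $q\in Q$. Since no row of kind (b) covers $S$, Lemma 8 gives
$$
Z_q=\emptyset\quad\text{or}\quad|Z_q|>2^{k-r}/32 \tag{13}
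$$
whenever $F_q\in\mathcal F_r(U)$. This includes every $q\notin G$. If $F=\emptyset$ or $G=Q$, it includes every $q$, and we are done.

Otherwise $G$ is a flat of some codimension $t$ with $1\le t\le r$, and for each $q\in G$ the flat $F_q$ has codimension $s=r-t$ in $U$. We claim that
$$
S\subseteq G\times U. \tag{14}
$$
Suppose that $S_q\ne\emptyset$ for some $q\notin G$. Choose a hyperplane $P$ of $Q$ that contains $q$ and misses $G$. The set
$$
Z'=S\cap(P\times U)=Z\cap(P\times U)
$$
is non-empty, has at most $d/32$ points, and is clustered by (13). By Lemma 9(ii), a row contained in $P\times U$ covers $Z'$. That row also covers $S$, a contradiction. This proves (14).

Finally, let $q\in G$, and take the level $h$ and the set $J$ that Proposition 1 provides for $G$ and $q$. For every $i\in J$ and every $\nu$, some row (12) meets $G\times U$ exactly in $\{q\}\times B^{t,h}_{i,\nu}$. That row does not cover $S$, so by (14) the flat $B^{t,h}_{i,\nu}$ does not cover $F_q\triangle Z_q$. By Lemma 8, either $Z_q=\emptyset$ or $|Z_q|>2^{k-s}/32\ge2^{k-r}/32$. Thus (13) holds for every $q\in Q$, and $Z$ is clustered. ∎

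### 6.2 The Order of Growth

Theorems 1 and 2 together prove (3). We record its consequences.

**Theorem 3.** *The following hold as $m\to\infty$.*

*(i) For every fixed $r\ge1$, $\ \rho(RM(r,m))=\Theta(2^m\log m)$.*

*(ii) $\max_{1\le r<m}\rho(RM(r,m))=\Theta(2^m\log m)$.*

*(iii) Let $1\le r=r(m)\le m/2$. The ratio of the stopping redundancy of $RM(r,m)$ to its redundancy tends to infinity if $\log\log m-r\to\infty$. It is bounded if $r\ge\log\log m+5\log\log\log m$.*

*Proof.* Part (i) is immediate from (3). For (ii), take $r=1$ in the lower bound, and note that $r^4\log(2r)2^{-r}$ is bounded.

In (iii), the redundancy is $\Theta(2^m)$. By (3), the ratio is $\Omega(2^{-r}\log m)$ and $O(1+r^52^{-r}\log m)$. The function $r^52^{-r}$ decreases for $r\ge8$, and it is $O(1/\log m)$ at $r=\log\log m+5\log\log\log m$. ∎

**Remark 2.** For fixed $r$, Theorem 1 shows that every matrix with $s(H)=d$ has $\Omega(n\log\log n)$ rows and $\Omega(n\log n)$ non-zero entries. The matrix of Theorem 2 attains both orders at once.

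## 7. Conclusions

A binary Reed–Muller code of fixed positive order and length $n$ has stopping redundancy $\Theta(n\log\log n)$, and no other order needs more than $O(n\log\log n)$ checks. The lower bound uses only erasure patterns obtained by deleting one point from a minimum-weight codeword. Matching it requires checks of unbounded weight.

Several finer questions remain open. We have not determined the leading constant, which for $r=1$ is at least $1/4$ in units of $2^m\ln m$. For growing $r\le m/2$, our bounds leave a factor polynomial in $r$ in the term $2^{m-r}\log m$. The construction also uses random choices, and we do not give an explicit matrix of the same size.
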